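\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\win}{win}
\DeclareMathOperator{\mult}{mult}

\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par}

\title{Approximating APSP to High Precision without Scaling:\\ Below the Square-Root Barrier}
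\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bringmann, K\"unnemann and W\k{e}grzycki showed that All-Pairs Shortest Paths (APSP) in directed
graphs can be $(1+\eps)$-approximated in strongly polynomial time $\Ot(n^{(3+\omega)/2}/\eps)$, by a
reduction to $\Ot(1/\eps)$ Min-Max Products. Later work has made each of these products cheaper, but
the factor $1/\eps$ has remained. We reduce this factor in two ways.
\begin{itemize}
\item We give a deterministic approximation scheme for directed APSP that runs in strongly polynomial
time $\Ot(n^{(3+\omega)/2}/\eps^{0.4989})$, for the presently known bounds on $\omega$. The exponent
$1/2$ is a natural barrier here, because any smaller exponent gives a truly subcubic algorithm for
exact Min-Plus Product with entries up to $n^{3-\omega}$.
\item We reduce approximate APSP to polylogarithmically many Min-Max Products of dimension
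$\Ot(n/\eps^{1/3})$. Hence every $\Ot(n^c)$-time algorithm for Min-Max Product gives an approximation
scheme in time $\Ot(n^c/\eps^{c/3})$, where $\Ot(n^c/\eps)$ was known.
\end{itemize}
The first result rests on a covering theorem, proved with lattices. The solutions of $a+b+c=0$ in
$\{-M,\ldots,M\}^3$ can be covered by $\Ot(M^{0.99})$ combinatorial boxes, so that every non-solution
inside a box contains a pair of entries from a polynomially sparse set.
\end{abstract}

\section{Introduction}

An approximation scheme for a weighted problem has to cope with two features of its input numbers.
One is their \emph{range} $[1,W]$. The other is the \emph{precision} $\eps$ to which they matter. The
usual treatment goes through all $\log W$ orders of magnitude, and for each of them rounds the weights
to $\Oh(1/\eps)$ values. A \emph{strongly polynomial} algorithm has no factor $\log W$: its number of
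arithmetic operations is independent of $W$. In this paper we ask what precision costs once the range
is unbounded, and we show that for shortest paths it costs much less than a factor $1/\eps$.

\subsection{Approximating APSP to High Precision}

We consider APSP in directed graphs with positive weights, together with the matrix products over the
$(\min,+)$- and the $(\min,\max)$-semiring (see Appendix~\ref{app:problems} for definitions). Let
$\omega$ be an exponent of matrix multiplication. One may now take any $\omega>9/4$~\cite{OpenAI26}.
Three kinds of algorithms apply to $(1+\eps)$-Approximate Directed APSP.

\begin{itemize}[leftmargin=5mm]
\item \textbf{Scaling:} Zwick's scheme~\cite{Zwick02} takes time $\Ot(\frac{n^\omega}{\eps}\log W)$.
It is not strongly polynomial.

\item \textbf{Reduction to Min-Max Product:} Bringmann, K\"unnemann and W\k{e}grzycki~\cite{BKW19}
reduced the problem to $\Ot(1/\eps)$ Min-Max Products by their Sum-to-Max-Covering. With the algorithm
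of Duan and Pettie~\cite{DP09} they obtained strongly polynomial time $\Ot(n^{(3+\omega)/2}/\eps)$,
which today is $n^{21/8+o(1)}/\eps$. A recent preprint~\cite{MinMax26} gives a faster algorithm for
Min-Max Product. Through the same covering it obtains time $\Ot(T/\eps)$ for approximate APSP, where
$T$ is the time for one product.

\item \textbf{Exact algorithms:} Alman and Vassilevska Williams~\cite{AVW26} proved that APSP is in
truly subcubic time, even for real weights. The smallest exponent we know of is a deterministic bound
$\Oh(n^{2.8549})$ of Liu, as reported in~\cite{Parallel26}.
\end{itemize}

For constant $\eps$ the problem is equivalent to Min-Max Product~\cite{BKW19}. The equivalence leaves
the dependence on $\eps$ undetermined. For convolution, the authors of~\cite{BKW19} were able to lower
the factor $1/\eps$ to $1/\sqrt{\eps}$, but we know of no such improvement for APSP.

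Going below $1/\sqrt{\eps}$ is a problem of a different kind. If all entries are integers between $1$
and $M=n^{3-\omega}$, then an approximation with $\eps=1/(2M+1)$ determines the Min-Plus Product
exactly. For this $\eps$ we have $n^{(3+\omega)/2}/\sqrt{\eps}=\Theta(n^3)$. So any smaller power of
$1/\eps$ solves these instances in truly subcubic time. Until the work of~\cite{AVW26} this was
conjectured to be impossible; see the Strong APSP Hypothesis in~\cite{CVX23}. We are led to the
following question.

\begin{center}
\emph{Can the factor $1/\eps$ for Directed APSP be reduced to $1/\sqrt{\eps}$, or even further,\\
without increasing the exponent of $n$?}
\end{center}

\subsection{Our Results}

We answer both parts of the question in the affirmative. Throughout, $\omega$ is any achievable exponent
of matrix multiplication in the interval $[9/4,12/5]$. This covers the value $2.373$ used
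in~\cite{BKW19} as well as the current bound.

\begin{theorem}\label{thm:main}
$(1+\eps)$-Approximate Directed APSP and $(1+\eps)$-Approximate Min-Plus Product can be solved
deterministically in strongly polynomial time $\Ot\big(n^{(3+\omega)/2}/\eps^{0.4989}\big)$.
\end{theorem}

For example, at $\eps=n^{-1/4}$ and with the current $\omega$, the scheme of~\cite{BKW19} takes time
$n^{2.875+o(1)}$ and ours takes time $\Oh(n^{2.75})$. Their scheme is faster than $n^{2.8549}$ only for
$\eps>n^{-0.23}$, while ours is faster for all $\eps\ge n^{-0.46}$. Our proof does not use any of the
subcubic algorithms for exact APSP.

Our second result improves the reduction behind the equivalence of~\cite{BKW19}. It treats Min-Max
Product as a black box, so it applies to the algorithm of~\cite{MinMax26} and to any future one.

\begin{theorem}\label{thm:reduction}
$(1+\eps)$-Approximate Min-Plus Product of $n\times n$ matrices reduces deterministically, in strongly
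polynomial time $\Ot(N^2)$, to $\Oh(\log\frac1\eps)$ Min-Max Products of $N\times N$ matrices, where
$N=\Oh(n/\eps^{1/3})$. In particular, if Min-Max Product is in time $\Ot(n^c)$, then
$(1+\eps)$-Approximate Directed APSP is in strongly polynomial time $\Ot(n^c/\eps^{c/3})$.
\end{theorem}

For every $c<3$ and every polynomially small $\eps$, this is polynomially smaller than
$\Ot(n^c/\eps)$. The two theorems can also be combined, which lowers both exponents at once.

\begin{corollary}\label{cor:both}
If Min-Max Product is in time $\Ot(n^c)$ for some $c<21/8$ (cf.~\cite{MinMax26}), then there is an
$\eta>0$ such that $(1+\eps)$-Approximate Directed APSP is in strongly polynomial time
$\Ot(n^{21/8-\eta}/\eps^{0.499})$.
\end{corollary}

For constant $\eps$ our bounds equal the known ones. By the equivalence, a gain there would be a gain
for Min-Max Product. The most desirable bound would make the costs of range and precision add up, as in
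$\Ot(n^c+n^\omega/\eps)$. We do not reach it, and we do not claim that the constant $0.4989$ is optimal.
The step from $1/2$ to $0.4989$ also hides very large constants and logarithmic factors.

\subsection{Technical Overview}

As in~\cite{BKW19}, we separate \emph{distant} pairs of summands, whose sum is essentially their maximum,
from \emph{close} pairs. For the close pairs we build one tripartite graph per order of magnitude. These
graphs have $\Ot(n^2)$ edges in total and integer weights bounded by $M=\Oh(1/\eps)$. The task becomes
to find the edges that lie in a triangle of weight zero.

Suppose there are $t$ graphs, each with all degrees about $n/t$. Inspecting all pairs of adjacent edges
takes time $n^3/t$. Multiplying matrices of polynomials takes time $tMn^\omega$. The smaller of the two
is at most $n^{(3+\omega)/2}\sqrt M$. To do better at the crossover we need a method that uses
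polynomially fewer than $M$ matrix products and also inspects only a polynomially small fraction of the
pairs. The following theorem, our main technical contribution, provides it.

A \emph{box} is a set of the form $X_1\times X_2\times X_3$. For a triple $w=(w_1,w_2,w_3)$ we write
$w_{-i}$ for the pair that remains after deleting $w_i$. We call $w$ \emph{zero-sum} if
$w_1+w_2+w_3=0$. For a function $\mu$ and a set $S$ we write $\mu(S)=\sum_{x\in S}\mu(x)$.

\begin{theorem}[Sum-to-Box-Covering]\label{thm:covering}
Let $U=\{-M,\ldots,M\}$. Suppose we are given functions $\mu_1,\mu_2,\mu_3\colon U^2\to\Z_{\ge0}$ and
numbers $u_1,u_2,u_3\ge0$ with $\sqrt{u_1}+\sqrt{u_2}+\sqrt{u_3}\le0.145$. In deterministic time
$\Ot(M^2)$ we can compute $\Ot(M^{0.99})$ boxes in $U^3$ and sets $S_1,S_2,S_3\subseteq U^2$ such that:
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item every zero-sum triple in $U^3$ lies in one of the boxes,
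\item if $w$ lies in one of the boxes and is not zero-sum, then $w_{-i}\in S_i$ for some $i$, and
\item $\mu_i(S_i)\le\Oh(M^{-u_i}\log M)\cdot\mu_i(U^2)$ for $i=1,2,3$.
\end{enumerate}
\end{theorem}

The triangles whose weights lie in a given box can be counted by ordinary matrix multiplication.
By (ii) and (iii), the triangles that were counted in error can be listed quickly and subtracted.

To prove the theorem, we map the integers linearly to a torus $\R^d/\Lambda$ and represent each image by
a shortest vector. If the lattice $\Lambda$ has nearly spherical Voronoi cells, these vectors behave like
random unit vectors. The three vectors of a zero-sum triple are then almost orthogonal, and up to a fixed
shift their sum is a lattice point $\kappa$ of length about $\sqrt3$. We think of $\kappa$ as the
\emph{carry} of the addition. There are only about $3^{d/2}$ carries, and each one defines a box. For any
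other triple in the box of $\kappa$, the sum of the vectors is far from $\kappa$, yet it extends just as
far in the direction of $\kappa$. So the sum is too long, and two of the vectors must have a large inner
product. Such pairs are rare.

Theorem~\ref{thm:reduction} uses a separate idea. A maximum determines a sum if the two summands are
equal, and they can be made equal by guessing their difference. We split this guess into three digits.
One digit is attached to the row index, one to the middle index, and one to the column index.

\subsection{Further Related Work}

\paragraph{Square-root bounds}
Treating low degrees by enumeration and high degrees by matrix multiplication goes back to Alon, Yuster
and Zwick~\cite{AYZ97}. It was applied to monochromatic triangles in~\cite{VWY10}. The part of our proof
that reaches $1/\sqrt\eps$ combines this with the approach of~\cite{BKW19} to convolution, which
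Stoian~\cite{Stoian24} has carried over to subset convolution. Vassilevska Williams and Xu~\cite{VX20}
obtained the similar bound $\Ot(\sqrt M\,n^{(3+\omega)/2})$ for a different problem, the exact Min-Plus
Product in which one matrix has entries bounded by $M$. Counting algebraically and then subtracting
listed false positives is a device that appears, e.g., in the algorithm of Chi, Duan, Xie and
Zhang~\cite{CDXZ22} for monotone matrices.

\paragraph{Geometric constructions}
The use of convexity to isolate the solutions of a linear equation is due to Behrend~\cite{Behrend46}.
The idea of giving up the few pairs of vectors at an atypical distance comes from the nearly complete
Ruzsa--Szemer\'edi graphs of Alon, Moitra and Sudakov~\cite{AMS12}. A random shift followed by reduction
modulo a good lattice is known as dithering in lattice coding~\cite{Zamir14}.

\paragraph{Exact problems}
The algorithms of~\cite{AVW26} for 3SUM, Exact Triangle and APSP are based on computing selected entries
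of thin matrix products. Further algorithms for 3SUM were given in~\cite{CIMY26,ThreeSUM26}, and the
second of these also hashes integers to vectors of logarithmic dimension. Theorem~\ref{thm:covering}
concerns only the weights and ignores the graph. This is why it can be used on the sparse graphs that
arise here.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and the machine model. In Section~\ref{sec:apsp} we derive
Theorem~\ref{thm:main} from Sum-to-Box-Covering. Section~\ref{sec:reduction} contains the proofs of
Theorem~\ref{thm:reduction} and Corollary~\ref{cor:both}. Sum-to-Box-Covering is proved in
Section~\ref{sec:covering}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
We write $[n]=\{1,\ldots,n\}$. Input weights lie in $[1,\infty]$, and $0<\eps<1/10$. The notation $\Ot$
hides factors polylogarithmic in $n$ and $1/\eps$, and in the parameters $m$ and $M$ where they occur. It
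hides no dependence on $W$.

We fix $\omega\in[9/4,12/5]$ such that $n\times n$ matrices over $\mathbb{Q}$ can be multiplied with
$\Oh(n^\omega)$ arithmetic operations. The exponent of matrix multiplication is the same over
$\mathbb{Q}$ and $\mathbb{C}$, so every $\omega\in(9/4,12/5]$ qualifies by~\cite{OpenAI26}. Matrices
whose entries are zero or monomials of degree $\Oh(M)$ can be multiplied in time
$\Ot(Mn^\omega)$~\cite{AGM97}. We also use the following two results.

\begin{theorem}[\cite{DP09}]\label{thm:dp}
Min-Max Product can be solved deterministically in time $\Ot(n^{(3+\omega)/2})$.
\end{theorem}

\begin{theorem}[\cite{Zwick02}, see {\cite[Theorem 3.1]{BKW19}}]\label{thm:squaring}
$(1+\eps)$-Approximate Directed APSP reduces in strongly polynomial time $\Oh(n^2\log n)$ to
$\Oh(\log n)$ instances of $(1+\eps')$-Approximate Min-Plus Product of $n\times n$ matrices, where
$\eps'=\Theta(\eps/\log n)$.
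\end{theorem}

\paragraph{Machine model}
We work in the model of~\cite{BKW19}. This is a Word RAM on which weights are floating-point numbers with
$\Theta(\log(n/\eps))$-bit mantissa, and arithmetic on these numbers and on their exponents has unit cost.
As in that paper, we neglect rounding errors that a slightly longer mantissa would absorb. The entries of
a Min-Max Product may come from any totally ordered set, because they can be replaced by their ranks.

\paragraph{Windows}
Let $s\ge2$ be an integer and let $\sigma\in\{0,\ldots,s-1\}$ be an \emph{offset}. The \emph{window} of a
finite number $a\ge1$, written $\win(a)$, is the least integer $p\equiv\sigma\pmod s$ with $a<2^{p+1}$. We
call $a$ \emph{leading} if $a\ge2^{\win(a)}$. Every finite $a$ is leading for exactly one offset, namely
$\lfloor\log_2a\rfloor\bmod s$. Distinct windows differ by at least $s$, and therefore
\begin{equation}\label{eq:window}
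\win(b)<\win(a)\quad\Longleftrightarrow\quad b<2^{\win(a)+1-s}.
\end{equation}

\section{Strongly Polynomial Approximation for Directed APSP}\label{sec:apsp}

In this section we prove Theorem~\ref{thm:main}, assuming Sum-to-Box-Covering. We pass through the
following problem, which we call \emph{Batched Zero Triangle}. The input is a list of tripartite graphs,
each with at most $n$ vertices per part. Together they have at most $m$ edges, where $m\ge n^2$, and the
edge weights lie in $\{-M,\ldots,M\}$. The task is to mark, in each graph, the edges that lie in a
triangle of total weight zero.

\begin{lemma}\label{lem:totriangles}
$(1+\eps)$-Approximate Min-Plus Product reduces in strongly polynomial time $\Ot(n^2)$ to
$\Oh(\log\frac1\eps)$ Min-Max Products of $n\times n$ matrices and $\Oh(\log\frac1\eps)$ instances of
Batched Zero Triangle with $m=\Oh(n^2\log\frac1\eps)$ and $M=\Oh(1/\eps)$.
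\end{lemma}

\begin{lemma}\label{lem:triangles}
Let $\delta=0.0011$. Batched Zero Triangle can be solved deterministically in time
$\Ot\big(m\,n^{(\omega-1)/2}M^{1/2-\delta}\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two lemmas and Theorem~\ref{thm:dp} give time $\Ot(n^{(3+\omega)/2}\eps^{-(1/2-\delta)})$ for
Approximate Min-Plus Product. Theorem~\ref{thm:squaring} transfers this bound to APSP.
\end{proof}

\subsection{From Approximate Min-Plus Product to Zero Triangles}

\begin{proof}[Proof of Lemma~\ref{lem:totriangles}]
Let $C$ be the Min-Plus Product of the input matrices $A,B$, and let $s=\lceil\log_2(8/\eps)\rceil$. Call
two finite numbers $a,b$ \emph{distant} if $\min\{a,b\}\le2^{-s}\max\{a,b\}$, and \emph{close} otherwise.
We compute several upper bounds on each $C[i,j]$ and output the smallest one. It suffices to show that
one of them is at most $(1+\eps)(a+b)$, where $a=A[i,k]$ and $b=B[k,j]$ for an optimal index $k$.

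\paragraph{Distant pairs}
This is a short substitute for the Distant Covering of~\cite{BKW19}. For each of the $s$ offsets define
\[
f(a)=\begin{cases}(1+2^{1-s})\,a&\text{if $a$ is leading,}\\ \infty&\text{otherwise,}\end{cases}
\qquad\qquad g(b)=2^{\win(b)+2},
\]
with $f(\infty)=g(\infty)=\infty$. Apply $f$ to the entries of $A$ and $g$ to the entries of $B$, and
compute the Min-Max Product. This gives upper bounds, because $\max\{f(a),g(b)\}\ge a+b$ always holds.
Indeed, let $a$ be leading and $b$ finite. If $\win(b)\ge\win(a)$, then $g(b)>a+b$. Otherwise
\eqref{eq:window} gives $b<2^{1-s}a$, so $f(a)>a+b$.

Now suppose that $b\le2^{-s}a$, and take the offset for which $a$ is leading. By \eqref{eq:window} we have
$\win(b)\le\win(a)-s$. Hence $g(b)\le a$, and the maximum is $f(a)\le(1+\eps)a$. The case $a\le2^{-s}b$
is handled by applying $g$ to $A$ and $f$ to $B$.

\paragraph{Close pairs}
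Compute the Min-Max Product $Q$ of $A$ and $B$. Entrywise we have $Q\le C\le2Q$. If $Q[i,j]$ is finite, we
give $(i,j)$ the \emph{scale} $p=\lfloor\log_2Q[i,j]\rfloor+2$, so that $2^{p-2}\le C[i,j]<2^p$.

For an integer $p$, let $G_p$ be the following tripartite graph on the row indices, the middle indices and
the column indices. An entry $a=A[i,k]$ with $2^{p-s-3}\le a<2^p$ gives an edge $ik$ of weight
$\lceil2^{s-p}a\rceil\in[2^s]$. The entries of $B$ give edges $kj$ in the same way. Each pair $(i,j)$ of
scale $p$ gives an edge $ij$, whose weight we choose later. An entry occurs in at most $s+3$ graphs. So
there are $\Oh(sn^2)$ edges in total, and the nonempty graphs can be built by sorting.

For an edge $ij$ of $G_p$ and $0\le t\le s+1$, let $\nu_t(i,j)$ be the minimum of
$\lfloor\alpha/2^t\rfloor+\lfloor\beta/2^t\rfloor$ over all triangles $ikj$ of $G_p$, where $\alpha$ and
$\beta$ are the weights of $ik$ and $kj$. Since we rounded up, $2^{p-s}\nu_0(i,j)$ is an upper bound on
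$C[i,j]$. Suppose that the optimal pair $a,b$ is close. Both numbers are below $2^p$ and the larger one is
at least $2^{p-3}$, so the smaller one is at least $2^{p-s-3}$. Thus both occur in $G_p$, and
\[
2^{p-s}\nu_0(i,j)\le a+b+2^{p-s+1}\le(1+2^{3-s})(a+b)\le(1+\eps)(a+b).
\]

It remains to compute $\nu_0$, which we do bit by bit in the standard way. One instance of Batched Zero
Triangle with all weights zero decides whether $\nu_{s+1}(i,j)$ is $0$ or $\infty$. If $\nu_{t+1}(i,j)$ is
finite, then $\nu_t(i,j)=2\nu_{t+1}(i,j)+e$ for some $e\in\{0,1,2\}$. For each $e$ we solve one instance,
in which the edges $ik$, $kj$ and $ij$ have the weights $\lfloor\alpha/2^t\rfloor$,
$\lfloor\beta/2^t\rfloor$ and $-2\nu_{t+1}(i,j)-e$. The correct $e$ is the smallest one for which $ij$ is
marked. Altogether these are $\Oh(s)$ instances with $M=2^{s+2}$.
\end{proof}

\subsection{Finding Zero Triangles}

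\begin{proof}[Proof of Lemma~\ref{lem:triangles}]
We may assume that $M\ge2$ is a power of two. We regard the graphs as vertex-disjoint and discard isolated
vertices. Let
\[
\Delta=n^{(\omega-1)/2}M^{1/2-\delta},
\]
so that the claimed running time is $\Ot(m\Delta)$. A \emph{wedge} at a vertex $v$ is a pair of edges that
lead from $v$ into the two other parts. A dictionary tells us in time $\Ot(1)$ whether a wedge extends to a
triangle. The steps are summarized in Algorithm~\ref{alg:triangles}.

\begin{algorithm}[ht]
\caption{\textsc{BatchedZeroTriangle}}\label{alg:triangles}
\begin{algorithmic}[1]
\State Inspect all wedges at vertices of degree less than $\Delta$
\For{each choice of one degree class per part}
  \If{$u\ge2\delta$} \Comment{$u$ is defined in \eqref{eq:pass}}
    \State Find the zero triangles by multiplying matrices of polynomials
  \Else
    \State Compute $\mu_1,\mu_2,\mu_3$ and apply Sum-to-Box-Covering
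    \State For each edge $e$, let $N(e)$ be its number of triangles, summed over all boxes
    \State List the triangles that have some $w_{-i}\in S_i$ and nonzero weight; subtract them from $N$
    \State Mark all edges $e$ with $N(e)>0$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\paragraph{Low degrees}
There are at most $2m\Delta$ wedges at vertices of degree less than $\Delta$. Inspecting them settles all
triangles through such vertices. Degrees are at most $2n$, so we are done if $\Delta>2n$. Otherwise we have
$M^{1/2-\delta}\le2n^{(3-\omega)/2}\le2n^{3/8}$. Together with $\Delta\ge n^{5/8}M^{1/2-\delta}$ and
$m\ge n^2$, this gives
\begin{equation}\label{eq:Msmall}
\Delta=\Omega\big(M^{\frac83(1/2-\delta)}\big)=\Omega(M)
\qquad\text{and}\qquad
m\Delta=\Omega\big(M^{8(1/2-\delta)}\big)=\Omega(M^{3.99}).
\end{equation}

\paragraph{Degree classes}
Group the remaining vertices by their original degree into classes $[d,2d)$, where
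$d=\Delta,2\Delta,4\Delta,\ldots$ and $d\le2n$. There are $\Oh(\log^3n)$ ways to choose one class for each
of the three parts, using the same choice in all graphs. We treat each choice separately, so fix one and
delete all other vertices. Number the parts $V_1,V_2,V_3$ so that the chosen values satisfy
$d_1\ge d_2\ge d_3$, and write $d_i=\Delta M^{u_i}$. Then $u_1\ge u_2\ge u_3\ge0$. Summed over all graphs,
$V_i$ has at most $2m/d_i$ vertices, and there are at most $4md_i$ wedges at these vertices.

By a \emph{pass} we mean counting, for given subgraphs of our graphs, the triangles through every edge.
Consider a graph with $x$ vertices in $V_1$ and $y$ vertices in $V_2$. It needs three matrix products with
dimensions at most $x,y,n$ in some order. Cutting them into square blocks of side $\min\{x,y\}$, we spend
time $\Ot(n(x^{\omega-2}y+xy^{\omega-2}))$. Since $y\le n$, this is
$\Ot(n^{\omega-1}(x^{\omega-2}y^{3-\omega}+x))$. We sum over all graphs. By H\"older's inequality and
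$d_1\ge d_2$,
\[
\sum\big(x^{\omega-2}y^{3-\omega}+x\big)
\le\Big(\frac{2m}{d_1}\Big)^{\omega-2}\Big(\frac{2m}{d_2}\Big)^{3-\omega}+\frac{2m}{d_1}
\le\frac{4m}{d_1^{\omega-2}d_2^{3-\omega}}.
\]
Hence a pass takes time $\Ot(P)$, where
\begin{equation}\label{eq:pass}
P=\frac{m\,n^{\omega-1}}{d_1^{\omega-2}d_2^{3-\omega}}=m\Delta\cdot M^{2\delta-1-u}
\qquad\text{and}\qquad u=(\omega-2)u_1+(3-\omega)u_2.
\end{equation}
We have $P\ge m/2$, so this includes the time for scanning the edges.

\paragraph{Case 1: $u\ge2\delta$}
Represent an edge of weight $a$ by the monomial $X^{a+M}$, and perform the same matrix products over
$\Z[X]$. An edge of weight $c$ lies in a zero triangle if and only if the corresponding entry of the product
has a nonzero coefficient at $X^{2M-c}$. By \eqref{eq:pass}, the time is $\Ot(MP)\le\Ot(m\Delta)$.

\paragraph{Case 2: $u<2\delta$}
The function $\frac1{\omega-2}+\frac4{3-\omega}$ is convex, and its values at $9/4$ and $12/5$ are $28/3$
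and $55/6$. So it is at most $28/3$ for our $\omega$. By the Cauchy--Schwarz inequality,
\[
\sqrt{u_1}+\sqrt{u_2}+\sqrt{u_3}\le\sqrt{u_1}+2\sqrt{u_2}
\le\sqrt{\Big(\frac1{\omega-2}+\frac4{3-\omega}\Big)u}
\le\sqrt{\tfrac{28}{3}\cdot0.0022}<0.145.
\]
Thus $u_1,u_2,u_3$ satisfy the hypothesis of Theorem~\ref{thm:covering}.

To a triangle $v_1v_2v_3$ with $v_i\in V_i$ we assign the triple $w\in U^3$ in which $w_i$ is the weight of
the edge opposite to $v_i$. Then $w_{-i}$ is the pair of weights of its wedge at $v_i$. Let $\mu_i(a,b)$ be
the number of wedges at vertices of $V_i$ whose pair of weights is $(a,b)$. To compute $\mu_i$, we sort the
edges at each vertex into buckets by part and weight, and loop over all $\Oh(M^2)$ pairs of buckets. By
\eqref{eq:Msmall} this takes time $\Oh(m+M^2m/\Delta)=\Oh(m\Delta)$.

Now apply Theorem~\ref{thm:covering}. For every $w\in U^3$ we tabulate the number $\mult(w)$ of boxes that
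contain it. Both steps take time $\Ot(M^{3.99})\le\Ot(m\Delta)$, again by \eqref{eq:Msmall}.

For each box $X_1\times X_2\times X_3$ we make one pass, in which an edge opposite to $V_i$ is kept if its
weight lies in $X_i$. Adding up the results, we obtain for each edge $e$ the number
\[
N(e)=\sum_{\text{triangles through }e}\mult(w).
\]
The passes take time $\Ot(M^{0.99}P)\le\Ot(m\Delta)$, because $0.99+2\delta<1$.

Next, for $i=1,2,3$, we list the wedges at $V_i$ whose pair of weights lies in $S_i$. This is done by the
same loop over pairs of buckets. By property (iii), the number of listed wedges is
$\mu_i(S_i)\le\Ot(M^{-u_i}\cdot md_i)=\Ot(m\Delta)$. We keep those that extend to a triangle of nonzero
weight and remove repeated triangles. For each remaining triangle we subtract $\mult(w)$ from $N(e)$ for
its three edges $e$.

By property (ii), every triangle of nonzero weight with $\mult(w)>0$ has been subtracted, exactly once. So
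$N(e)$ is now the sum of $\mult(w)$ over the zero triangles through $e$. By property (i), each term of this
sum is positive. Hence $N(e)>0$ if and only if $e$ lies in a zero triangle.
\end{proof}

We remark that with $\delta=0$, Case 2 never occurs. So the bound $\Ot(n^{(3+\omega)/2}/\sqrt\eps)$ does not
need Theorem~\ref{thm:covering}, and it holds for every achievable $\omega\in[2,3]$.

\section{A Tighter Reduction from Approximate APSP to Min-Max Product}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $r$ be the smallest power of two with $r^3\ge3/\eps$, and define $s$ by $2^s=8r^3$. We use three
\emph{labels}
\[
x\in\{0,\ldots,r-1\},\qquad y\in\{0,\ldots,r-1\},\qquad z\in\{0,\ldots,2r\}.
\]
Fix one of the $s$ offsets. Numbers in window $p$ are measured in the unit $\lambda_p=2^p/r^3$. For a leading
number $a$ with window $p$, let $\alpha=\lceil a/\lambda_p\rceil\in[r^3,2r^3]$. For a finite number $b$ with
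window $p'$, let $\beta=\lceil b/\lambda_{p'}\rceil\in[1,2r^3]$, and let $\beta_y$ be the least multiple of
$r$ that is at least $\beta-y$. We encode $a$ and $b$ by the \emph{keys}
\[
f_{x,y}(a)=(p,\ \alpha+y+xr),\qquad\qquad g_{y,z}(b)=(p',\ \beta_y+zr^2).
\]
Keys are ordered lexicographically, and their second components lie in $[0,4r^3]$. If $a$ is infinite or not
leading we set $f_{x,y}(a)=\infty$, and we set $g_{y,z}(\infty)=\infty$. A key is decoded by
\[
D_{x,z}(p,v)=\lambda_p\Big(1+\max\{v-xr,\ r^3\}+\max\{r\lfloor v/r\rfloor-zr^2,\ 0\}\Big),
\qquad D_{x,z}(\infty)=\infty.
\]
This value is nondecreasing in $v$ and lies between $2^p$ and $9\cdot2^p<2^{p+s}$. So $D_{x,z}$ is
nondecreasing in the order of the keys.

\begin{claim}\label{cla:keys}
Let $a$ be leading, let $b$ be finite, and write $E_{x,y,z}=D_{x,z}(\max\{f_{x,y}(a),g_{y,z}(b)\})$. Then
\begin{enumerate}[font=\normalfont,label=(\roman*)]
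\item $E_{x,y,z}\ge a+b$ for all labels $x,y,z$, and
\item if $b\le a$, then $E_{x,y,z}\le(1+\eps)(a+b)$ for some labels $x,y,z$.
\end{enumerate}
\end{claim}

Given $A$ and $B$, we form the matrices
\[
A'[(i,x),(k,y)]=f_{x,y}(A[i,k]),\qquad\qquad B'[(k,y),(j,z)]=g_{y,z}(B[k,j]).
\]
We pad them with $\infty$ to dimension $N=(2r+1)n=\Oh(n/\eps^{1/3})$ and compute their Min-Max Product $C'$.
The decoder is monotone and does not depend on $y$. Hence
\[
\min_{x,z}D_{x,z}\big(C'[(i,x),(j,z)]\big)
=\min_k\ \min_{x,y,z}\ D_{x,z}\big(\max\{f_{x,y}(A[i,k]),\,g_{y,z}(B[k,j])\}\big).
\]
We evaluate the left side for all $i,j$ in time $\Oh(N^2)$, and take the minimum over all $s$ offsets. By the
claim, the result is at least $\min_k(A[i,k]+B[k,j])$. It is at most $(1+\eps)(A[i,k]+B[k,j])$ for every $k$
with $B[k,j]\le A[i,k]$. The remaining indices $k$ are covered by running the same procedure on
$B^{\mathsf T}$ and $A^{\mathsf T}$. In total we use $2s=\Oh(\log\frac1\eps)$ products. The statement about
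APSP follows from Theorem~\ref{thm:squaring}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cla:keys}]
Let $v$ be the second component of the larger key. For (i) we distinguish three cases.
\begin{itemize}
\item If $p=p'$, then $v-xr\ge\alpha+y$. Since $\beta_y+zr^2$ is a multiple of $r$ and at most $v$, we also
have $r\lfloor v/r\rfloor-zr^2\ge\beta_y\ge\beta-y$. So $E_{x,y,z}\ge\lambda_p(\alpha+\beta)\ge a+b$.
\item If $p>p'$, then $b<\lambda_p$ by \eqref{eq:window}. So $E_{x,y,z}\ge\lambda_p(1+\alpha)\ge a+b$.
\item If $p<p'$, then $a<\lambda_{p'}$ by \eqref{eq:window}. So
$E_{x,y,z}\ge\lambda_{p'}(1+r^3+\beta-y)\ge\lambda_{p'}(1+\beta)\ge a+b$.
\end{itemize}

For (ii), note that $p'\le p$ and $3\lambda_p\le\eps2^p\le\eps a$. If $p'<p$, choose $x=y=0$ and $z=2r$. Then
$v=\alpha\le zr^2$, and $E_{x,y,z}=\lambda_p(1+\alpha)\le a+2\lambda_p$.

If $p'=p$, then $\beta\le\alpha$. Choose $y=\beta\bmod r$, so that $\beta_y=\beta-y$. The integer
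$\lfloor(\alpha+y)/r\rfloor-\beta_y/r$ lies in $[0,2r^2]$, so it equals $zr-x$ for some labels $x$ and $z$. For
these labels,
\[
r\Big\lfloor\frac{\alpha+y+xr}{r}\Big\rfloor=\beta_y+zr^2.
\]
Therefore $v=\alpha+y+xr$, and
$E_{x,y,z}=\lambda_p(1+\alpha+y+\beta_y)=\lambda_p(1+\alpha+\beta)\le a+b+3\lambda_p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:both}]
Let $\tau=10^{-4}$, $\eta=\tau(21/8-c)/2$ and $\omega=9/4+2\eta$. Up to polylogarithmic factors,
Theorems~\ref{thm:main} and~\ref{thm:reduction} give the time bounds $T_1=n^{21/8+\eta}\eps^{-0.4989}$ and
$T_2=n^c\eps^{-7/8}$. The smaller of the two is at most
$T_1^{1-\tau}T_2^{\tau}\le n^{21/8-\eta}\eps^{-0.499}$.
\end{proof}

We remark that the exponent $1/3$ is optimal for reductions that attach labels in this way. Each label triple of
each product gives a pair of functions $(F,G)=(D_{x,z}\circ f_{x,y},\,D_{x,z}\circ g_{y,z})$ with
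$\max\{F(a),G(b)\}\ge a+b$ for all $a,b$. Consider the inputs $(a_j,b_j)=(1+4j\eps,\,2-4j\eps)$ for
$0\le j\le\frac1{4\eps}$, all of which have sum $3$. If one pair $(F,G)$ approximated both the $j$-th and the
$j'$-th of them, with $j<j'$, then $\max\{F(a_{j'}),G(b_j)\}\le3+3\eps<a_{j'}+b_j$, a contradiction. So at least
$\frac1{4\eps}$ label triples are needed in total.

\section{Sum-to-Box-Covering}\label{sec:covering}

We now prove Theorem~\ref{thm:covering}. We choose a lattice (Section~\ref{sec:lattice}) and analyze a random
construction that covers most zero-sum triples (Section~\ref{sec:random}). Then we derandomize it and repeat it
until all are covered (Section~\ref{sec:proofcovering}).

Fix the constants $\xi=10^{-4}$ and $\zeta=10^{-9}$. We may assume that $M$ exceeds any given constant, since for
bounded $M$ each zero-sum triple can be its own box. Terms $o(1)$ refer to $M\to\infty$.

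\subsection{The Lattice}\label{sec:lattice}

The \emph{covering radius} of a full-rank lattice $L\subset\R^h$ is the largest distance from a point of $\R^h$ to
$L$. Let $V_h(\rho)$ be the volume of a ball of radius $\rho$ in $\R^h$. By Stirling's formula,
\begin{equation}\label{eq:volume}
e^{-o(h)}\,(2\pi e\rho^2/h)^{h/2}\le V_h(\rho)\le(2\pi e\rho^2/h)^{h/2},
\end{equation}
where the upper bound holds for every $h$. We need the following weak form of a theorem of Rogers.

\begin{theorem}[\cite{Rogers59}]\label{thm:rogers}
For every $h$ there is a full-rank lattice $L\subset\R^h$ whose covering radius $R$ satisfies
$V_h(R)\le e^{o(h)}\det L$, as $h\to\infty$.
\end{theorem}

The ratio $V_h(R)/\det L$ is continuous in the basis of $L$ and invariant under scaling. So we can fix a dimension
$h$, a lattice $L\subseteq\Z^h$, and an integer $R$ that is at least the covering radius of $L$, such that
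\begin{equation}\label{eq:goodlattice}
(2\pi eR^2/h)^{h/2}\le e^{\zeta h}\det L.
\end{equation}
These are absolute constants and are built into the algorithm.

Let $\ell=\lceil1.8\ln M/h\rceil$, $d=h\ell$ and $q=\ell^2$. Then $0.9\ln M\le d/2\le0.9\ln M+\Oh(1)$. By the prime
number theorem there are distinct primes $q_1,\ldots,q_\ell\in[e^{-\zeta}q,q]$. We define two lattices in $\Z^d$,
each consisting of $\ell$ \emph{blocks}:
\[
\Gamma=L\times\cdots\times L,\qquad\qquad\Lambda=q_1L\times\cdots\times q_\ell L.
\]
The quotient $\Gamma/\Lambda$ is isomorphic to $\Z_{q_1}^h\times\cdots\times\Z_{q_\ell}^h$. For a set
$J\subseteq[\ell]$ we write $\Gamma_J$ and $\Lambda_J$ for the products of the blocks in $J$. Every probability
below is bounded by means of the following estimate.

\begin{claim}\label{cla:ball}
Let $J\subseteq[\ell]$ be nonempty and let $\rho\ge1/2$. Every Euclidean ball of radius $\rho qR\sqrt{|J|}$ contains
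at most $(e^{6\zeta}\rho^2)^{h|J|/2}\cdot|\Gamma_J/\Lambda_J|$ points of $\Gamma_J$.
\end{claim}

\begin{proof}
The covering radius of $\Gamma_J$ is at most $R\sqrt{|J|}$. So the Voronoi cells of the points in question lie in a
ball of radius $(\rho q+1)R\sqrt{|J|}\le e^\zeta\rho qR\sqrt{|J|}$. Each cell has volume $(\det L)^{|J|}$. By
\eqref{eq:volume} and \eqref{eq:goodlattice}, the number of points is at most
\[
(e^\zeta\rho q)^{h|J|}\cdot\frac{(2\pi eR^2/h)^{h|J|/2}}{(\det L)^{|J|}}\le(e^{2\zeta}\rho q)^{h|J|}.
\]
The claim follows, because $|\Gamma_J/\Lambda_J|\ge(e^{-\zeta}q)^{h|J|}$.
\end{proof}

From now on we use the scaled inner product $\ip{x}{y}=(x\cdot y)/(\ell q^2R^2)$ on $\R^d$ and its norm
$\|\cdot\|$. For a coset $g\in\Gamma/\Lambda$, let $\overline{g}\in\Gamma$ be a shortest vector in $g$. We choose it
separately in each block, breaking ties by a fixed rule. The lattice $q_jL$ has covering radius at most $qR$, so
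$\|\overline{g}\|\le1$.

\subsection{A Random Covering}\label{sec:random}

Draw $v,x_1,x_2,x_3\in\Gamma/\Lambda$ independently and uniformly. For $i\in[3]$ and $a\in U$ define
\[
\phi_i(a)=\overline{av+x_i}.
\]
For every fixed $w\in U^3$, the vectors $\phi_1(w_1),\phi_2(w_2),\phi_3(w_3)$ are independent. Each of them is the
shortest vector of a uniformly random coset. The set of \emph{carries} is
\[
\K=\{\kappa\in\Gamma:\ \kappa\text{ lies in the coset }x_1+x_2+x_3\text{ and }\|\kappa\|^2\le3+6\xi\}.
\]
Each $\kappa\in\K$ defines a box $X_1^\kappa\times X_2^\kappa\times X_3^\kappa$, where
\[
X_i^\kappa=\{a\in U:\ \ip{\kappa}{\phi_i(a)}\ge1-3\xi\}.
\]
For $i\in[3]$, let $j<k$ be the two other indices, and set
\[
S_i=\{(a,b)\in U^2:\ \ip{\phi_j(a)}{\phi_k(b)}>\theta_i\},
\qquad\text{where }\theta_i=1.06\sqrt{u_i}+0.001.
\]
The hypothesis of the theorem gives $\theta_1+\theta_2+\theta_3\le1.06\cdot0.145+0.003<0.157$.

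We call a triple $w$ \emph{good} if $\|\phi_i(w_i)\|^2\ge1-\xi$ for all $i$ and
$|\ip{\phi_i(w_i)}{\phi_j(w_j)}|\le\xi$ for all $i\ne j$. We call an integer $t$ with $0<|t|\le3M$ \emph{short} if
$\|\overline{tv}\|^2\le0.32$. The next two claims hold for every outcome of the random choices.

\begin{claim}\label{cla:complete}
Every good zero-sum triple lies in one of the boxes.
\end{claim}

\begin{proof}
Let $\kappa=\phi_1(w_1)+\phi_2(w_2)+\phi_3(w_3)$. Since $w$ is zero-sum, $\kappa$ lies in the coset $x_1+x_2+x_3$.
Since $w$ is good and the three vectors have norm at most $1$, we have $\|\kappa\|^2\le3+6\xi$ and
$\ip{\kappa}{\phi_i(w_i)}\ge(1-\xi)-2\xi$ for all $i$. So $\kappa\in\K$, and $w$ lies in its box.
\end{proof}

\begin{claim}\label{cla:sound}
Suppose that no integer is short. If $w$ lies in one of the boxes and is not zero-sum, then $w_{-i}\in S_i$ for
some $i$.
\end{claim}

\begin{proof}
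Let $w$ lie in the box of $\kappa$, and let $t=w_1+w_2+w_3\ne0$. Let $y$ be the sum of the three vectors
$\phi_i(w_i)$, and let $\Sigma$ be the sum of their three pairwise inner products. The vector $y-\kappa$ lies in the
coset $tv$, and $t$ is not short. Therefore
\begin{align*}
0.32<\|y-\kappa\|^2&=\|y\|^2-2\ip{\kappa}{y}+\|\kappa\|^2\\
&\le(3+2\Sigma)-6(1-3\xi)+(3+6\xi)=2\Sigma+24\xi.
\end{align*}
This gives $\Sigma>0.158>\theta_1+\theta_2+\theta_3$. So one of the inner products exceeds its threshold.
\end{proof}

\begin{claim}\label{cla:prob}
The random construction has the following properties.
\begin{enumerate}[font=\normalfont,label=(\alph*)]
\item Each pair in $U^2$ belongs to $S_i$ with probability at most $M^{-u_i}$.
\item Each triple in $U^3$ is good with probability $1-o(1)$, uniformly in the triple.
\item The expected size of $\K$ is $\Oh(M^{0.989})$.
\item Each integer $t$ with $0<|t|\le3M$ is short with probability at most $M^{-1.01}$.
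\end{enumerate}
\end{claim}

\begin{proof}
Let $g\in\Gamma/\Lambda$ be uniform. By Claim~\ref{cla:ball} with $J=[\ell]$, the vector $\overline g$ lies in any
fixed ball of scaled radius $\rho\ge1/2$ with probability at most $(e^{6\zeta}\rho^2)^{d/2}$. Fix a vector $y$ with
$\|y\|\le1$, and let $0\le\theta\le1/2$. If $\ip{\overline g}{y}>\theta$, then
$\|\overline g-\theta y\|^2\le1-2\theta^2+\theta^2=1-\theta^2$. Hence
\begin{equation}\label{eq:tail}
\Pr\big[\ip{\overline g}{y}>\theta\big]\le\big(e^{6\zeta}(1-\theta^2)\big)^{d/2}\le e^{-(\theta^2-6\zeta)d/2}.
\end{equation}

(a) We have $\theta_i^2-6\zeta\ge1.06^2u_i$ and $1.06^2\cdot0.9>1$. So the bound follows from \eqref{eq:tail} by
conditioning on one of the two vectors.

(b) A squared norm is below $1-\xi$ with probability at most $(e^{6\zeta}(1-\xi))^{d/2}=o(1)$. By \eqref{eq:tail} for
$y$ and $-y$, an inner product exceeds $\xi$ in absolute value with probability at most $2e^{-(\xi^2-6\zeta)d/2}$. This
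is $o(1)$, because $\xi^2>6\zeta$.

(c) A fixed point of $\Gamma$ lies in the coset $x_1+x_2+x_3$ with probability $1/|\Gamma/\Lambda|$. By
Claim~\ref{cla:ball}, the expected size of $\K$ is at most $(e^{6\zeta}\cdot3.0006)^{d/2}$. This is $\Oh(M^{0.989})$,
because $0.9\ln3.0006<0.98894$.

(d) Let $J$ be the set of blocks $j$ for which $q_j$ does not divide $t$. At most $\log(3M)/\log(q/2)=o(\ell)$ of the
primes divide $t$, so $|J|\ge(1-\zeta)\ell$. The restriction of $tv$ to the blocks in $J$ is uniform in
$\Gamma_J/\Lambda_J$. If $t$ is short, then the shortest vector of this restriction has squared Euclidean length at most
$0.32\,\ell q^2R^2\le0.325\,|J|q^2R^2$. By Claim~\ref{cla:ball}, this has probability at most
$(e^{6\zeta}\cdot0.325)^{(1-\zeta)d/2}$. This is at most $M^{-1.01}$, because $0.9\ln0.325<-1.011$.
\end{proof}

\subsection{Proof of Sum-to-Box-Covering}\label{sec:proofcovering}

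\begin{proof}[Proof of Theorem~\ref{thm:covering}]
We proceed in rounds, each of which picks one outcome of $v,x_1,x_2,x_3$. Let $\mathcal T$ be the set of zero-sum triples
in $U^3$ that were not good in any earlier round. If $\mathcal T$ is empty, we stop. Otherwise consider the random
variable
\[
\Phi=\#\{\text{short integers}\}
+\frac{2\cdot\#\{w\in\mathcal T:w\text{ is not good}\}}{|\mathcal T|}
+\frac{|\K|}{\lceil M^{0.99}\rceil}
+\sum_{i=1}^3\frac{\lfloor M^{u_i}\rfloor\,\mu_i(S_i)}{4\,\mu_i(U^2)},
\]
where terms with $\mu_i(U^2)=0$ are omitted. By Claim~\ref{cla:prob}, its expectation is at most $3/4+o(1)<1$. We show
below how to find an outcome with $\Phi<1$.

All terms of $\Phi$ are nonnegative. So in such an outcome no integer is short, more than half of the triples in
$\mathcal T$ are good, there are $\Oh(M^{0.99})$ boxes, and $\mu_i(S_i)\le8M^{-u_i}\mu_i(U^2)$. In particular there are
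$\Oh(\log M)$ rounds. We output the boxes of all rounds and, for each $i$, the union of the sets $S_i$ of all rounds.
Property (i) follows from Claim~\ref{cla:complete} and property (ii) from Claim~\ref{cla:sound}. Property (iii) and the
number of boxes follow by summing over the rounds.

\paragraph{Finding the outcome}
We use the method of conditional expectations. The random choices consist of $\ell$ independent \emph{seeds}, where the
$j$-th seed is the $j$-th block of $(v,x_1,x_2,x_3)$. A seed has at most $q^{4h}=\polylog M$ values. We fix the seeds one
at a time, each time minimizing the conditional expectation of $\Phi$. It suffices to compute one such expectation in time
$\Ot(M^2)$.

Apart from the term with $|\K|$, the variable $\Phi$ is a linear combination of $\Oh(M^2)$ indicator variables. Each
indicator is determined by at most six inner products of shortest vectors. Before scaling, such an inner product is a sum
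of $\ell$ integers of absolute value at most $q^2R^2$, and the $j$-th summand depends only on the $j$-th seed. So the joint
distribution of these inner products, conditioned on the seeds fixed so far, is a convolution of $\ell$ explicit
distributions. All partial convolutions have support size $\polylog M$.

For the remaining term, let $F_j(X)=\sum_\kappa X^{\kappa\cdot\kappa}$, where $\kappa$ ranges over the vectors of $L$ that
lie in the $j$-th block of the coset $x_1+x_2+x_3$. Then $|\K|$ is the sum of the coefficients of $\prod_jF_j(X)$ up to
degree $(3+6\xi)\ell q^2R^2=\polylog M$. We truncate all series at this degree, so each $F_j$ can be written down in time
$\polylog M$. The series $F_j$ depends only on the $j$-th seed. By independence, we obtain the conditional expectation by
replacing each $F_j$ whose seed is not yet fixed by its average.

All probabilities have the common denominator $|\Gamma/\Lambda|^4$, which has $\polylog M$ bits. So each term is evaluated
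exactly in time $\Ot(1)$.

\paragraph{Writing the output}
We list $\K$ by choosing the blocks of $\kappa$ one after another. A partial choice extends to a member of $\K$ if and only
if its extension by the shortest possible blocks is a member. Hence the search has no dead ends, and it spends time
$\polylog M$ per carry. Each box is then written down in time $\Ot(M)$, and each set $S_i$ in time $\Ot(M^2)$. The total
time is $\Ot(M^2)$.
\end{proof}

\appendix
\section{Problem Definitions}\label{app:problems}

\defproblem{$(1+\eps)$-Approximate Directed APSP}
{A directed graph $G$ with $n$ vertices and edge weights in $[1,\infty)$}
{For all vertices $u,v$, output a number between $d_G(u,v)$ and $(1+\eps)\,d_G(u,v)$, where $d_G$ is the
shortest-path distance}

\defproblem{$(1+\eps)$-Approximate Min-Plus Product}
{Two $n\times n$ matrices $A,B$ with entries in $[1,\infty]$}
{For all $i,j$, output a number between $C[i,j]$ and $(1+\eps)\,C[i,j]$, where
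$C[i,j]=\min_k(A[i,k]+B[k,j])$}

\defproblem{Min-Max Product}
{Two $n\times n$ matrices $A,B$ over a totally ordered set}
{For all $i,j$, output $\min_k\max\{A[i,k],B[k,j]\}$}

\defproblem{Batched Zero Triangle}
{Tripartite graphs with at most $n$ vertices per part, at most $m$ edges in total (where $m\ge n^2$), and
edge weights in $\{-M,\ldots,M\}$}
{For each edge of each graph, decide whether it lies in a triangle of that graph with total weight zero}

\end{document}
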